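\documentclass[12pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\ei}{\epsilon}
\newcommand{\lopt}{\ell^*}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\xcal}{\mathcal{X}}

\title{Blind Cache Updates from\\ Overlapping Reed--Solomon Syndromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A file is cached at $K$ users according to a placement delivery array, each subfile at its own set of $r$ users. At most $\ei$ subfiles then change, and a server that holds only the new file must refresh every cache with one broadcast. Ghosh, Krishnan and Natarajan proved that $2\ei(K-r)+1$ linear transmissions suffice over all sufficiently large fields of characteristic $2$, by analysing a random intersection of subspaces. We give a short proof of their theorem using an explicit code. The server forms $2\ei$ polynomials of degree at most $K-r$, and each user evaluates them at one point to obtain a Reed--Solomon syndrome of the changes in its own cache. Consecutive polynomials share a coefficient, which gives the stated length. The proof uses only the existence of a primitive element and the invertibility of a Vandermonde matrix. The code exists in every characteristic, its field size does not depend on $\ei$, and it can be decoded by the Berlekamp--Massey algorithm.
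\end{abstract}

\section{Introduction}

In coded caching~\cite{MN}, pieces of each file are stored at the users ahead of time so that later requests can be served with little communication. Many placements are described by \emph{placement delivery arrays} (PDAs)~\cite{YCTC}. When a file is edited at the server, the stored pieces become stale and have to be refreshed.

Ghosh, Krishnan and Natarajan~\cite{GKN} introduced the \emph{blind} form of this problem. The server has overwritten the old file and knows only that at most $\ei$ of the $F$ subfiles have changed. Their main theorem~\cite[Theorem~4]{GKN} concerns PDAs in which every subfile is stored at $r$ of the $K$ users and no two subfiles are stored at the same set of users. It states that a linear code of length $2\ei(K-r)+1$ refreshes all the caches. This can be far smaller than $F$, which is often exponential in $K$.

The proof in~\cite{GKN} gives each user a random subspace, defined by $2\ei$ random scalars, and takes the columns of the encoder from intersections of these subspaces. Its main difficulty is to show that any $2\ei$ columns are independent. This is done by expanding a determinant of elementary symmetric polynomials, proving by induction that one monomial occurs exactly once, and applying the Schwartz--Zippel lemma. A further probabilistic lemma then separates these columns from the subspace of each user.

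In this paper each user is given a single scalar, and the only matrix whose rank we need is a Vandermonde matrix. The following example contains the whole idea.

\begin{example}\label{ex:toy}
Take $K=4$ users, $\ei=1$ and the field $\Fb_5$. The six subfiles are indexed by the $2$-subsets $f$ of $\{1,2,3,4\}$, and user $k$ stores subfile $f$ when $k\in f$. Write
\[
g_f(x)=\prod_{k\notin f}(x-k)=x^2+b_fx+\lambda_f ,
\]
and let column $f$ of the encoder be $(1,\,b_f,\,\lambda_f,\,\lambda_fb_f,\,\lambda_f^2)^T$. Its first three entries are the coefficients of $g_f$, and its last three are the coefficients of $\lambda_fg_f$. The middle entry serves both. With the columns in the order $12,13,14,23,24,34$, the new file $\yb$ is encoded as
\[
\begin{pmatrix}c_0\\c_1\\c_2\\c_3\\c_4\end{pmatrix}=
\begin{pmatrix}
1&1&1&1&1&1\\
3&4&0&0&1&2\\
2&3&1&4&3&2\\
1&2&0&0&3&4\\
4&4&1&1&4&4
\end{pmatrix}\yb .
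\]
User $k$ evaluates $c_0x^2+c_1x+c_2$ and $c_2x^2+c_3x+c_4$ at $x=k$. For user $1$ the results are
\[
y_{12}+3y_{13}+2y_{14}\quad\text{and}\quad 2y_{12}+4y_{13}+2y_{14},
\]
in which only its own subfiles appear. It subtracts the same two combinations of its old subfiles. If both differences are zero, its cache is current. Otherwise the ratio of the second to the first is $\lambda_{12}=2$, $\lambda_{13}=3$ or $\lambda_{14}=1$. This ratio identifies the changed subfile, and the first difference then gives the amount of the change.
\end{example}

\subsection{Contributions}

\textit{1. A short proof by an explicit code (Sections~\ref{sec:construction} and~\ref{sec:proof}):}
We prove~\cite[Theorem~4]{GKN} with the same hypotheses on the PDA and the same codelength, over every field with more than $2^K$ elements (Theorem~\ref{thm:main}). The code is different from that of~\cite{GKN}. We check it directly against the definition of the problem, so no design criterion or other result of~\cite{GKN} is used.

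\textit{2. Field size and decoding (Section~\ref{sec:complexity}):}
A greedy choice of the scalars works over every field with more than $K+Z(F-Z)$ elements, where $Z$ is the number of subfiles in a cache. Each user can decode with a standard Reed--Solomon decoder. Efficient decoding at this codelength was left open in~\cite[Section~VI]{GKN}.

\textit{3. Near-optimality (Section~\ref{sec:converse}):}
For two families of PDAs, \cite{GKN} shows that this codelength is asymptotically optimal among linear codes when the updates are sparse. We include a short derivation, which also covers nonlinear codes.

Items 2 and 3 play no part in the proof of Theorem~\ref{thm:main}.

\subsection{Related Work}

The problem and the codelength are due to~\cite{GKN}, whose proof is the only earlier one that we know. That paper builds on broadcasting with noisy side information~\cite{GN}, where a receiver first cancels the symbols it does not want and then decodes a syndrome by exhaustive search or table look-up. Our decoder has the same two stages. Sending a syndrome to a receiver that holds a noisy copy of the data goes back to Wyner~\cite{Wyner}. Prakash and M\'edard~\cite{PM} studied blind updates of linear functions at one or two receivers.

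Polynomials that vanish at the nodes not holding a given symbol are also a known tool. They appear in distributed Reed--Solomon codes~\cite{HHYD}, in gradient coding~\cite{HASH}, and in~\cite{GKN} itself, with $2\ei$ roots per user. Our polynomials $g_f$ are of the kind used in~\cite{HASH}. The step that we have not found in earlier work is to use the \emph{constant term of $g_f$ as the Reed--Solomon locator of subfile $f$}, so that consecutive syndrome polynomials overlap.

\noindent\emph{Notation:}
We write $[n]=\{1,\dots,n\}$, and $\binom{[n]}{t}$ for the family of $t$-subsets of $[n]$. The restriction of a vector $\wb$ to a set $\acal$ of coordinates is $\wb_{\acal}$. The weight of a vector is its number of non-zero entries.

\section{System Model}

\subsection{Placement Delivery Arrays}

The users are indexed by $[K]$ and the subfiles by a set $\fcal$ of size $F$. A PDA is an $F\times K$ array, and user $k$ stores subfile $f$ exactly when entry $(f,k)$ is the symbol $\ast$. The other entries govern file delivery and are not needed here. Let $\xcal_k\subseteq\fcal$ be the set of subfiles stored by user $k$, so that $|\xcal_k|=Z$, and let
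\[
\ical_f=\{k\in[K] : f\notin\xcal_k\}
\]
be the set of users that do not store $f$. As in~\cite{GKN}, every row contains the same number $r$ of stars. Thus every $\ical_f$ has size
\[
s=K-r.
\]
The hypothesis of~\cite[Theorem~4]{GKN} is that different subfiles are stored at different sets of users. Equivalently,
\begin{equation}\label{eq:distinct}
\ical_f\neq\ical_{f'}\quad\text{whenever } f\neq f'.
\end{equation}

\subsection{The Blind Cache Update Problem}

The old file is a vector $\wb\in\Fb_q^{\fcal}$, and user $k$ holds $\wb_{\xcal_k}$. The new file is $\yb=\wb+\eb$, where $\eb$ has weight at most $\ei$. The server knows $\yb$ but neither $\wb$ nor $\eb$. We take $\ei\geq1$, since nothing needs to be sent when $\ei=0$.

\begin{definition}
A map $\mathfrak{E}:\Fb_q^{\fcal}\to\Fb_q^l$ is a \emph{valid code of length $l$} for the $(\xcal,\ei)$ update problem if there are maps $\mathfrak{D}_1,\dots,\mathfrak{D}_K$ with
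\[
\mathfrak{D}_k\big(\mathfrak{E}(\wb+\eb),\,\wb_{\xcal_k}\big)=(\wb+\eb)_{\xcal_k}
\]
for all $k$, all $\wb$, and all $\eb$ of weight at most $\ei$. The code is \emph{linear} if $\mathfrak{E}$ is $\Fb_q$-linear.
\end{definition}

\section{An Explicit Scheme for Blind Updates}

The following theorem contains~\cite[Theorem~4]{GKN}, which is the same assertion for sufficiently large fields of characteristic $2$.

\begin{theorem}\label{thm:main}
If the PDA satisfies~\eqref{eq:distinct}, then over every finite field $\Fb_q$ with $q>2^K$ the $(\xcal,\ei)$ update problem has a valid linear code of length $l=2\ei(K-r)+1$.
\end{theorem}

\subsection{Construction of the Encoder}\label{sec:construction}

Let $\alpha$ be a primitive element of $\Fb_q$. For $k\in[K]$ and $f\in\fcal$, define
\begin{equation}\label{eq:defs}
a_k=\alpha^{2^{k-1}},\qquad
g_f(x)=\prod_{k\in\ical_f}(x-a_k),\qquad
\lambda_f=g_f(0)=(-1)^s\prod_{k\in\ical_f}a_k .
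\end{equation}
Given the new file $\yb$, the server forms the $2\ei$ polynomials
\begin{equation}\label{eq:P}
P_i(x)=\sum_{f\in\fcal}y_f\,\lambda_f^{\,i}\,g_f(x),\qquad i=0,1,\dots,2\ei-1,
\end{equation}
each of degree at most $s$. It broadcasts all $s+1$ coefficients of $P_0$, and the coefficients of $x^{s-1},\dots,x^0$ in each of $P_1,\dots,P_{2\ei-1}$. These symbols are linear in $\yb$, and their number is
\[
(s+1)+(2\ei-1)s=2\ei s+1=l.
\]

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\emph{Step 1: The $a_k$ are distinct, and so are the $\lambda_f$.}
For $\ical\subseteq[K]$, the product $\prod_{k\in\ical}a_k$ is $\alpha$ raised to the power $\sum_{k\in\ical}2^{k-1}$. Different sets give different exponents, all lying in $\{0,\dots,2^K-1\}\subseteq\{0,\dots,q-2\}$, and hence different products. Apply this to the singletons, and to the sets $\ical_f$, which are distinct by~\eqref{eq:distinct}.

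\emph{Step 2: The broadcast determines every $P_i$.}
Each $g_f$ is monic of degree $s$ and has constant term $\lambda_f$. So, for $1\leq i\leq 2\ei-1$,
\begin{equation}\label{eq:overlap}
\text{coefficient of $x^s$ in $P_i$}\;=\;\sum_{f\in\fcal}y_f\lambda_f^{\,i}\;=\;P_{i-1}(0).
\end{equation}
Thus the coefficient omitted from $P_i$ is the constant term of $P_{i-1}$, which is already known.

\emph{Step 3: Each user recovers its new cache.}
Since the $a_k$ are distinct, $g_f(a_k)\neq0$ exactly when $f\in\xcal_k$. Hence $P_i(a_k)$ involves only the subfiles in $\xcal_k$, and user $k$ can compute
\begin{equation}\label{eq:syndrome}
\sigma_i=P_i(a_k)-\sum_{f\in\xcal_k}w_f\,g_f(a_k)\,\lambda_f^{\,i}
=\sum_{f\in\xcal_k}e_f\,g_f(a_k)\,\lambda_f^{\,i},
\qquad 0\leq i\leq 2\ei-1 .
\end{equation}
These values determine $\eb_{\xcal_k}$. Indeed, suppose that two different vectors on $\xcal_k$, each of weight at most $\ei$, gave the same values. Their difference $\zb$ would have a support $\acal\subseteq\xcal_k$ with $1\leq|\acal|\leq2\ei$, and
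\[
\sum_{f\in\acal}\big(z_f\,g_f(a_k)\big)\,\lambda_f^{\,i}=0,\qquad i=0,\dots,|\acal|-1 .
\]
The square Vandermonde matrix $(\lambda_f^{\,i})$ is invertible because the $\lambda_f$ are distinct. This forces $z_fg_f(a_k)=0$ for $f\in\acal$, although both factors are non-zero. So user $k$ finds $\eb_{\xcal_k}$ and adds it to $\wb_{\xcal_k}$. \hfill$\blacksquare$

\subsection{Field Size and Decoding Complexity}\label{sec:complexity}

Steps 2 and 3 apply to any distinct non-zero scalars $a_k$ for which the $\lambda_f$ are distinct. When $F$ is small compared with $2^K$, such scalars exist in much smaller fields.

\begin{lemma}\label{lem:field}
The conclusion of Theorem~\ref{thm:main} also holds whenever $q>K+Z(F-Z)$.
\end{lemma}
\begin{proof}
We choose distinct non-zero $a_1,\dots,a_K$ in turn. Put $\mu_{f,j}=\prod_{k\in\ical_f\cap[j]}a_k$. We maintain the property that $\mu_{f,j}\neq\mu_{f',j}$ whenever $\ical_f\cap[j]\neq\ical_{f'}\cap[j]$. It is vacuous for $j=0$.

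Consider the choice of $a_j$. If $j$ lies in both or neither of $\ical_f$ and $\ical_{f'}$, the two products are multiplied by the same non-zero scalar, so the property persists for this pair. If $j\in\ical_f\setminus\ical_{f'}$, it suffices that $a_j\neq\mu_{f',j-1}/\mu_{f,j-1}$, and there are $Z(F-Z)$ such pairs. Counting also $0,a_1,\dots,a_{j-1}$, at most $K+Z(F-Z)$ values are excluded, so $a_j$ can be chosen. At the end, \eqref{eq:distinct} shows that the $\lambda_f=(-1)^s\mu_{f,K}$ are distinct.
\end{proof}

\begin{remark}
The values~\eqref{eq:syndrome} form the syndrome of $\eb_{\xcal_k}$ for a generalized Reed--Solomon code with locators $\lambda_f$ and column multipliers $g_f(a_k)$, $f\in\xcal_k$. Once these constants are stored, computing the syndrome takes $O(\ei(K+Z))$ field operations. The standard decoder, consisting of the Berlekamp--Massey algorithm, a root search and Forney's formula, recovers an error of weight at most $\ei$ from it in $O(\ei^2+\ei Z)$ operations~\cite{Massey},~\cite[Chapter~6]{Roth}.
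\end{remark}

\begin{remark}
The proof shows what~\eqref{eq:distinct} is for. Without it, and with $q>\max\{K,F\}$, one can take any distinct $a_k$ and any distinct non-zero $\lambda_f$ in~\eqref{eq:P} and send every coefficient. Step 3 is unchanged, and the length is $2\ei(K-r+1)$. Condition~\eqref{eq:distinct} permits the choice $\lambda_f=g_f(0)$, which saves the last $2\ei-1$ symbols.
\end{remark}

\section{Converse Bounds}\label{sec:converse}

Let $\lopt$ be the least length of a valid code, linear or not, over any finite field. For linear codes the next lemma is a special case of~\cite[Theorem~5]{GKN}. We prove it by the usual confusability argument; compare the single-receiver bound in~\cite{PM}.

\begin{lemma}\label{lem:converse}
Suppose there are $L$ users, each of which stores $2\ei$ subfiles that none of the other $L-1$ stores. Then $\lopt\geq2\ei L$.
\end{lemma}
\begin{proof}
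Let $\acal_k$ be the set of $2\ei$ subfiles belonging to the chosen user $k$. There are $q^{2\ei L}$ files that vanish outside the union of these disjoint sets. We show that any two of them, $\yb\neq\yb'$, have different codewords.

They differ on some $\acal_k$, and both vanish on $\xcal_k\setminus\acal_k$. Split $\acal_k$ into two halves of size $\ei$. Obtain $\wb$ from $\yb$ by copying $\yb'$ on the first half, and obtain $\wb'$ from $\yb'$ by copying $\yb$ on the second half. The updates $\wb\to\yb$ and $\wb'\to\yb'$ both have weight at most $\ei$, and $\wb_{\xcal_k}=\wb'_{\xcal_k}$. User $k$ starts from the same cache in the two cases and must finish with different caches. Hence $\mathfrak{E}(\yb)\neq\mathfrak{E}(\yb')$, and $q^l\geq q^{2\ei L}$.
\end{proof}

We apply this to two families, both of which satisfy~\eqref{eq:distinct}.
\begin{itemize}
\item In the placement of Maddah-Ali and Niesen~\cite{MN}, $\fcal=\binom{[K]}{t}$ and user $k$ stores $f$ when $k\in f$. Here $K-r=K-t$.
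\item In the placement of Yan et al.~\cite{YCTC} and Tang and Ramamoorthy~\cite{TR}, $\fcal=\Zb_p^m$ for integers $p,m\geq2$, and the users are the pairs $(u,v)\in[m+1]\times\Zb_p$. User $(u,v)$ stores $f$ when $f_u=v$, where $f_{m+1}$ denotes $f_1+\dots+f_m$. Here $K-r=(p-1)(m+1)$.
\end{itemize}

\begin{corollary}
Let $K\to\infty$, with $t/K\in(0,1)$ fixed in the first family and $p$ fixed in the second. If $\log\ei=o(\log F)$, then $2\ei(K-r)+1=(1+o(1))\,\lopt$.
\end{corollary}
\begin{proof}
Put $\nu=\lceil\log_2(2\ei)\rceil$. Since $\log F=O(K)$, we have $\nu=o(K)$.

In the first family, take $K$ so large that $\nu\leq\min\{t-1,K-t\}$, and choose the users $1,\dots,L$ with $L=K-t+1-\nu$. Among these users, only $k$ stores the subfiles $\{k\}\cup T$, where $T$ is a $(t-1)$-subset of $\{L+1,\dots,K\}$. The number of such subfiles is $\binom{t-1+\nu}{\nu}\geq\binom{2\nu}{\nu}\geq2^\nu\geq2\ei$.

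In the second family, take $m>\nu$ and choose the $L=(p-1)(m-\nu)$ users $(u,v)$ with $u\leq m-\nu$ and $v\neq0$. Among these users, only $(u,v)$ stores the vectors whose first $m-\nu$ coordinates are $v$ in position $u$ and $0$ elsewhere. There are $p^\nu\geq2\ei$ such vectors.

In both cases $L=(1-o(1))(K-r)$. Lemma~\ref{lem:converse} and Theorem~\ref{thm:main} give $2\ei L\leq\lopt\leq2\ei(K-r)+1$, and the claim follows.
\end{proof}

\section{Conclusion and Discussion}

The codelength $2\ei(K-r)+1$ of~\cite{GKN} has a direct explanation. Each user needs $2\ei$ syndrome symbols. One polynomial with $K-r+1$ coefficients delivers one such symbol to every user at once, and by~\eqref{eq:overlap} consecutive polynomials share a coefficient.

We do not know the smallest field over which this length is always achievable. Only subfiles that lie in a common cache need different locators, as in Example~\ref{ex:toy}, so the bound of Lemma~\ref{lem:field} can probably be lowered. We have also not addressed the exact value of $\lopt$ for a general PDA.

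\end{document}
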